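\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Persistence with a Guaranteed Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic scheme for the probability that a stationary Gaussian sequence stays above a level for exactly $n$ steps. It uses $n+2$ values of the correlation function, and its relative error has a proven bound that can be evaluated from those values. The correlations may be strong and far from Markovian. For the capillary waves of a colloidal interface, a relative error $\epsilon$ costs $n^4\exp[O(\sqrt{\log(n/\epsilon)})]$ operations. The cost remains $n^{4+o(1)}\epsilon^{-o(1)}$ for every superposition of relaxation modes whose correlations decay as a summable power. In these cases the persistence exponent can be calculated at a cost polynomial in $1/\epsilon$.
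\end{abstract}

\section{Introduction}

The correlation function of a Gaussian process fixes the probability that the process remains above a level for a given time. How to obtain the one from the other is an old question \cite{Slepian}, with many applications in statistical physics \cite{BMS}. The decay is now known to be exponential under weak spectral conditions \cite{FFM}. An experiment, however, measures the probabilities themselves, on a finite series of sampling times. They are integrals of high dimension and they are exponentially small, so it is the relative error that counts.

Van Leeuwen, de Villeneuve and Lekkerkerker \cite{LVL} met this problem for the heights of a colloidal interface. Following Majumdar and Sire \cite{MS}, they expanded in cumulants around an optimal Markov process and found good agreement with their measurements. Their first cumulant gives a rigorous lower bound. Beyond it the accuracy is judged by two sum rules, which are insensitive to the tail, and each further cumulant costs another power of $n$. They also observed that the third cumulant grows linearly with $n$, so that it matters for long series.

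Other methods leave a similar gap. The expansion in powers of the correlator fails to converge for strong correlations \cite{EMB}. Transfer operators have been analysed for Markov sequences and short moving averages \cite{MBE,AK,ABDKP}. Sampling methods are general and work well in practice \cite{Genz,Botev,LPR}, and randomized integration has a proven polynomial cost \cite{LV}, but its guarantee is statistical and its cost grows as $\epsilon^{-2}$. Among deterministic methods, the hierarchical algorithm of Huang et al.\ \cite{Huang} is worked out for tridiagonal and single-exponential matrices, and the quasi-polynomial algorithm of Barvinok \cite{Barvinok} needs weak interactions. Closest to our approach are two results on matrix products. Rohrbach et al.\ \cite{RDGS} prove that a Gaussian density has $L^2$ approximations by matrix products of polynomial dimension when the off-diagonal singular values decay exponentially. Such an approximation does not give the relative accuracy of an exponentially small probability. Achutha et al.\ \cite{AKKK} reach a quasi-polynomial cost for chains of bounded quantum spins with couplings that decay faster than the inverse square of the distance.

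Our aim is a deterministic scheme with a proven relative error and a polynomial cost, for strongly correlated sequences with unlimited memory. To our knowledge none was available. For the interface of \cite{LVL}, and for a wide class of power laws, the cost even grows more slowly than any power of $1/\epsilon$. We write the probability as an exact product of infinite matrices and truncate these. The main work is to show that the truncation errors are not amplified along the series.

\section{The correlation function}

Let $X_1,\dots,X_n$ be Gaussian heights with zero mean and covariance $G_{ij}=g_{|i-j|}$, where $g_0=1$. We write $J=G^{-1}$, and $m$ and $M$ for the smallest and largest eigenvalue of $G$. For summable correlations these lie between the extremes of the spectral density $f(x)=\sum_k g_{|k|}e^{ikx}$. The letters $C$ and $c$ denote positive constants that may change from line to line.

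We call the correlation function \emph{relaxational} if
\begin{equation}\label{relax}
g_k=\int_{[0,1]} r^k\,d\nu(r),\qquad g_1<1,
\end{equation}
for a probability measure $\nu$. The matrix $r^{|i-j|}$ is at least $(1-r)/(1+r)$, so in this case $m\ge(1-g_1)/2$. We consider four classes.
\begin{itemize}
\item[(a)] $f>0$ and $g_k=O(e^{-\gamma k})$ with $\gamma>0$.
\item[(b)] $g$ is relaxational and $g_k=O(k^{-a})$ with $a>1$.
\item[(c)] $f>0$ and $g_k=O(k^{-a})$ with $a>3/2$.
\item[(d)] $g$ is relaxational, with no condition on its decay.
\end{itemize}
In (a) and (c) the signs of the $g_k$ are arbitrary. Overdamped capillary waves with cut-off $\kappa$, sampled at intervals $\delta$, have \cite{LVL}
\begin{equation}\label{cap}
g_k=\frac{2}{\log(1+\kappa^2)}\int_0^\kappa\frac{x\,dx}{1+x^2}\,e^{-(x+1/x)k\delta/2}.
\end{equation}
This is relaxational and $g_k\le e^{-k\delta}$, so it belongs to class (a).

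The quantities that matter are the singular values $d_1\ge d_2\ge\dots$ of the block $(G_{ij})_{i\le t<j}$ which couples past and future. With its rows reversed, this block is a corner of the Hankel matrix $(g_{i+j-1})_{i,j\ge1}$. The following estimates are of a standard kind and hold for all $t$ and $n$.

Deleting the first $k$ rows is a change of rank at most $k$. Therefore
\[
k\,d_{2k}^2\le\sum_{j>k}d_j^2\le\sum_{l>k}l\,g_l^2 .
\]

For relaxational $g$ we use the dyadic expansion familiar from multipole methods. The function $g(z)=\int r^z d\nu$ is analytic and bounded by 1 for $\mathrm{Re}\,z>0$. In the rows $2^u\le i<2^{u+1}$, expand $g(i+j-1)$ in $i$ around $3\cdot2^{u-1}$. The first $l$ terms have rank at most $l$, and by Cauchy's estimate the remainder is at most $\frac32 3^{-l}$ per entry. Hence
\begin{equation}\label{dyadic}
d_k\le\tfrac32\,n\,3^{-l}\qquad\text{for } k>l\lceil\log_2n\rceil .
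\end{equation}
In class (b), apply this expansion only to the entries with $i,j<2^l$. It has rank at most $l^2$ and an error of norm at most $\frac32(2/3)^l$. The other entries have row and column sums at most $\sum_{k\ge2^l}g_k$. So $d_{l^2+1}\le Ce^{-cl}$. In summary,
\begin{equation}\label{sv}
\text{(a) } d_k\le Ce^{-ck},\qquad
\text{(b) } d_k\le Ce^{-c\sqrt k},\qquad
\text{(c) } d_k\le Ck^{1/2-a}.
\end{equation}

\section{Persistence probabilities and inequalities}

For signs $s_i=\pm1$ and levels $h_i$, let $q$ be the probability that $X$ lies in the domain
\[
\mathcal D=\{x:\ s_i(x_i-h_i)>0\text{ for all }i\}.
\]
We are interested in $h_i=h$, but need other levels on the way. Writing the signs as a superscript, the probability that a run above $h$ has length exactly $n$ is \cite{LVL}
\begin{equation}\label{pn}
p_n(h)=q^{-(n+)-}(h)/q^{-+}(h).
\end{equation}
We count operations in exact real arithmetic. An elementary function or an error function counts as one operation, and a singular value decomposition of size $n$ as $O(n^3)$.

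\begin{theorem}\label{main}
Fix $h$. Let $n\ge2$, $0<\epsilon\le1/2$ and $\ell=\log(n/\epsilon)$. The scheme below calculates $p_n(h)$ from $g_0,\dots,g_{n+1}$, and likewise the probability $q$ of any pattern of $n$ signs, with relative error at most $\epsilon$. In the four classes the number of operations is at most
\begin{align*}
&\text{\rm(a)}\quad n^4\exp(C\ell^{1/2}), &&\text{\rm(b)}\quad n^4\exp(C\ell^{2/3}),\\
&\text{\rm(c)}\quad (n/\epsilon)^C, &&\text{\rm(d)}\quad \exp\big(CL^3+C\sqrt{L\log(1/\epsilon)}\big),
\end{align*}
where $L=\log[n/(1-g_1)]$. In {\rm(a)--(c)} the constant depends on $g$ and $h$. In {\rm(d)} it depends only on $h$.
\end{theorem}

The proof occupies this section and the next four. We need two general facts. Let $Y$ be a centred Gaussian vector with covariance $K>0$. Let $\chi\ge0$ be bounded, log-concave and positive on an open set, and put
\[
\phi(v)=\av{\chi(Y+v)},\qquad Z(K)=\sup_v\phi(v).
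\]
Denote by $\av{Y}_v$ and $\mathrm{Cov}_v$ the mean and covariance of $Y$ weighted with $\chi(Y+v)$. Differentiating the Gaussian density gives
\begin{equation}\label{deriv}
\nabla\log\phi=K^{-1}\av{Y}_v,\qquad
\nabla^2\log\phi=K^{-1}\mathrm{Cov}_vK^{-1}-K^{-1},
\end{equation}
where $\nabla^2$ is the Hessian. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\phi$ is log-concave. This gives the first fact,
\begin{equation}\label{concave}
0\le\mathrm{Cov}_v\le K,\qquad -K^{-1}\le\nabla^2\log\phi\le0 .
\end{equation}
The second is that for $0<K_1\le K_2$
\begin{equation}\label{compare}
Z(K_2)\le Z(K_1)\le(\det K_2/\det K_1)^{1/2}Z(K_2).
\end{equation}
The left inequality holds because the $\phi$ of $K_2$ is an average of translates of the $\phi$ of $K_1$. The right one follows by comparing the two Gaussian densities pointwise.

We now centre the integral for $q$ by an exponential tilt, a device also used in importance sampling \cite{Botev}. Choose a vector $\lambda$ and substitute $x=b+y$ with $b=G\lambda$. From here on, let $Y$ have covariance
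\begin{equation}\label{K}
K=\Big(J-\frac1{2M}\Big)^{-1},\qquad m\le K\le2M,
\end{equation}
and define the bounded log-concave weights
\begin{equation}\label{chi}
\chi_i(y)=\mathbf 1[s_i(y+b_i-h_i)>0]\,\exp(-\lambda_iy-y^2/4M).
\end{equation}
For an interval $I$ of times, let $Y_I$ and $K_I$ be the restrictions to $I$, and let $\phi_I$ and $Z_I$ belong to $K_I$ and $\chi_I=\prod_{i\in I}\chi_i$. We omit the subscript for the whole series. The substitution gives
\begin{equation}\label{tilt}
q=(\det K/\det G)^{1/2}\,e^{-\lambda^TG\lambda/2}\,\phi(0).
\end{equation}

The best tilt is
\begin{equation}\label{Lambda}
\Lambda=J\av{X\mid X\in\mathcal D}=-\nabla_h\log q .
\end{equation}
Indeed, by (\ref{deriv}), $\nabla\log\phi(0)=K^{-1}G(\Lambda-\lambda)=(1-G/2M)(\Lambda-\lambda)$, which has Euclidean length at most $|\Lambda-\lambda|$. For every $v$ the weighted law of $Y$ is a Gaussian of covariance $G$ restricted to a convex set, so $\mathrm{Cov}_v\le G$ by (\ref{concave}). Thus
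\[
-\nabla^2\log\phi\ge K^{-1}-K^{-1}GK^{-1}=(K+2M)^{-1}\ge1/(4M),
\]
and therefore
\begin{equation}\label{root}
Z\le\phi(0)\exp\big(2M|\lambda-\Lambda|^2\big).
\end{equation}
For a good tilt it is thus enough to control errors relative to $Z$.

\section{The Markovian representation}

Cut the series after time $t$. The past and the future are the linear spans of $Y_1,\dots,Y_t$ and of $Y_{t+1},\dots,Y_n$. A singular value decomposition gives standard Gaussian vectors $U_t$ in the past and $V_t$ in the future with
\[
\av{U_tV_t^T}=\Sigma_t=\mathrm{diag}(\sigma_{t,1},\sigma_{t,2},\dots),\qquad \sigma_{t,1}\ge\sigma_{t,2}\ge\dots>0 .
\]
The rest of the past is orthogonal to the future, and conversely. The $\sigma_{t,k}$ are the non-zero canonical correlations. For $t=0$ and $t=n$ the vectors are empty. The use of $U_t$ as a Markovian state is due to Akaike \cite{Akaike}.

The canonical correlations satisfy
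\begin{equation}\label{sigma}
\sigma_{t,k}\le\min\big(1-m/2M,\ 4M^2m^{-3}d_k\big).
\end{equation}
For the first bound, write $U_{t,1}$ and $V_{t,1}$ as combinations of the $Y_i$. By (\ref{K}) each coefficient vector has squared length at least $1/2M$, and their supports are disjoint. Hence $2(1-\sigma_{t,1})=\av{(U_{t,1}-V_{t,1})^2}\ge m/M$. For the second bound, label past and future by 1 and 2. Block inversion gives $J_{12}=-(G_{11})^{-1}G_{12}J_{22}$ and $K_{12}=-((K^{-1})_{11})^{-1}J_{12}K_{22}$. The $\sigma_{t,k}$ are the singular values of $K_{11}^{-1/2}K_{12}K_{22}^{-1/2}$, and the bound follows.

For a list of non-negative integers $\alpha=(\alpha_1,\alpha_2,\dots)$, let $H_\alpha$ be the orthonormal Hermite polynomial, defined by
\[
e^{z\cdot x-z\cdot z/2}=\sum_\alpha H_\alpha(x)\,z^\alpha/\sqrt{\alpha!}\,.
\]
For $I=(r,t]=\{r+1,\dots,t\}$ define the matrix
\begin{equation}\label{T}
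(T_I)_{\alpha\beta}=\av{H_\alpha(U_r)\,\chi_I(Y_I)\,H_\beta(U_t)}.
\end{equation}
It is bounded on square-summable sequences, since $\chi_I$ is bounded.

If $I$ is split into $I'=(r,u]$ and $I''=(u,t]$, then $T_I=T_{I'}T_{I''}$. To see this, note that $U_t$ is the projection of $\Sigma_t^{-1}V_t$ on the past of $t$, and that $V_t$ lies in the future of $u$. So the projections of both $Y_{I''}$ and $U_t$ on the past of $u$ lie in the span of $U_u$. The conditional average of $\chi_{I''}H_\beta(U_t)$, given that past, is therefore a function of $U_u$ alone. Expanding it in the $H_\alpha(U_u)$ gives the product rule. With $T_t=T_{\{t\}}$ we obtain the exact formula
\begin{equation}\label{product}
\phi(0)=T_1T_2\cdots T_n,
\end{equation}
where $T_1$ is a row and $T_n$ is a column.

The entries are explicit. Put $O=\av{U_rU_t^T}$, $A=\av{U_rY_I^T}$ and $B=\av{Y_IU_t^T}$. Completing the square gives
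\begin{equation}\label{gen}
\sum_{\alpha,\beta}(T_I)_{\alpha\beta}\frac{z^\alpha w^\beta}{\sqrt{\alpha!\,\beta!}}
=e^{z^TOw}\,\phi_I(A^Tz+Bw).
\end{equation}
For a single time, with $\rho=1+K_{tt}/2M$ and $\Phi$ the normal distribution function,
\begin{equation}\label{single}
\phi_t(v)=\frac1{\sqrt\rho}\exp\Big(\frac{K_{tt}\lambda_t^2-2\lambda_tv-v^2/2M}{2\rho}\Big)\,
\Phi\Big(s_t\frac{v-K_{tt}\lambda_t+\rho(b_t-h_t)}{\sqrt{\rho K_{tt}}}\Big).
\end{equation}
If $X$ is Markovian, then $K^{-1}$ is tridiagonal and each cut has at most one canonical correlation. Formula (\ref{product}) is then a Hermite expansion of the iterated kernel, as in \cite{AK}.

\section{Calculational scheme}

At the cut $t$ we give the index $\alpha$ the energy
\[
E_t(\alpha)=\sum_k\alpha_k\log(1/\sigma_{t,k}),
\]
and for $p>0$ we define the partition function
\begin{equation}\label{Xi}
\Xi_p=\max_t\sum_\alpha e^{-pE_t(\alpha)}=\max_t\prod_k\frac1{1-\sigma_{t,k}^p}.
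\end{equation}
It depends only on $G$. The largest number $D$ of indices with energy at most $N$ at any cut satisfies, for every $p>0$,
\begin{equation}\label{dim}
D\le\Xi_p\,e^{pN}.
\end{equation}

The scheme discards the indices of high energy, with a cut-off that varies along the series. Fix $0<p<1$ and put
\begin{equation}\label{ruler}
N_j=N-j\,\frac{\log(4\Xi_p^2)}{1-p},\qquad j=0,1,2,\dots
\end{equation}
If $2^j$ is the largest power of two dividing $t$, let $\Pi_t$ be the projector on the indices with $E_t(\alpha)\le N_j$. The approximation is
\begin{equation}\label{scheme}
\tilde q=(\det K/\det G)^{1/2}\,e^{-\lambda^TG\lambda/2}\;
T_1\Pi_1T_2\Pi_2\cdots\Pi_{n-1}T_n ,
\end{equation}
a product of matrices of dimension at most $D$.

\begin{theorem}\label{error}
For every positive definite $G$, all signs and levels, and all $\lambda$, $N\ge0$ and $0<p<1$,
\begin{equation}\label{bound}
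\Big|\frac{\tilde q}{q}-1\Big|\le
e^{2M|\lambda-\Lambda|^2}\,(4\Xi_p^2)^{\lceil\log_2n\rceil}\,e^{-(1-p)N}.
\end{equation}
\end{theorem}

We prove this in the next section. First we use it to find a good tilt, by moving the levels in small steps from a position where they hardly constrain the heights. This resembles the annealing used in randomized integration \cite{LV}. Put
\begin{equation}\label{steps}
\eta=\frac{m}{2\sqrt{nM}},\qquad \epsilon'=\frac{m}{32nM},\qquad
u_0=|h|+\sqrt{2\log(16nM/m)},
\end{equation}
and choose
\begin{equation}\label{N}
(1-p)N=5+\lceil\log_2n\rceil\log(4\Xi_p^2)-\log\min(\epsilon/3,\epsilon').
\end{equation}
By (\ref{bound}) the relative error is then at most $\min(\epsilon/3,\epsilon')$ whenever
\begin{equation}\label{good}
|\lambda-\Lambda|\le\tfrac32M^{-1/2}.
\end{equation}

Take the levels $h_i=h-us_i$, and lower $u$ from $u_0$ to 0 in steps of at most $\eta$. We maintain a tilt with $|\lambda-\Lambda|\le\frac12M^{-1/2}$.

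At $u=u_0$ the union bound gives $1-q\le m/16M$. Since $\av X=0$, we have $\Lambda=-\av{JX\,\mathbf 1[X\notin\mathcal D]}/q$. By Cauchy--Schwarz, $|\Lambda|\le\sqrt{(1-q)/m}\,/q\le\frac12M^{-1/2}$. So we can start with $\lambda=0$.

By (\ref{concave}) the Hessian of $\log q$ with respect to the levels has norm at most $1/m$. A step in $u$ therefore moves $\Lambda$ by at most $\eta\sqrt n/m=\frac12M^{-1/2}$. Lowering one level by a further $\eta$ moves it by no more than that. So the old tilt satisfies (\ref{good}) at the new level vector $\mathbf h$ and at its $n$ neighbours $\mathbf h-\eta\mathbf e_i$. We evaluate (\ref{scheme}) at these points and set
\[
\lambda_i^{\rm new}=\frac1\eta\log\frac{\tilde q(\mathbf h-\eta\mathbf e_i)}{\tilde q(\mathbf h)}.
\]
The finite difference and the errors in $\tilde q$ together give
\[
|\lambda_i^{\rm new}-\Lambda_i|\le\frac{\eta}{2m}+\frac{4\epsilon'}{\eta}=\frac1{2\sqrt{nM}},
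\]
so the accuracy of the tilt is restored. At $u=0$ we have $q$ with relative error at most $\epsilon/3$. Doing this for the numerator and the denominator of (\ref{pn}) gives $p_n(h)$ with relative error at most $\epsilon$.

\section{Accuracy of the approximation scheme}

We prove Theorem \ref{error} in three steps, and write $\Xi=\Xi_p$.

\medskip\noindent\emph{Adjacent intervals nearly decouple.}
If $I$ is split at the cut $u$ into $I'$ and $I''$, then
\begin{equation}\label{super}
Z_{I'}Z_{I''}\le\Xi\,Z_I .
\end{equation}
Let $r_k$ be the canonical correlations between $Y_{I'}$ and $Y_{I''}$. These vectors span subspaces of the past and the future of $u$, so $r_k\le\sigma_{u,k}$. In canonical coordinates $K_I$ consists of blocks $\left(\begin{smallmatrix}1&r_k\\ r_k&1\end{smallmatrix}\right)$ and a unit matrix, while $K_{I'}\oplus K_{I''}$ is the unit matrix. Replacing each block by $1-r_k$ times the unit block gives a covariance $K_1$ that is smaller than both. By (\ref{compare}),
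\[
Z_{I'}Z_{I''}=Z(K_{I'}\oplus K_{I''})\le Z(K_1)\le Z_I\prod_k\sqrt{\frac{1+r_k}{1-r_k}}\,.
\]
Each factor is at most $1/(1-r_k)\le1/(1-\sigma_{u,k}^p)$, which proves (\ref{super}). This inequality is an elementary relative of the correlation inequality for centred convex sets \cite{NT}.

\medskip\noindent\emph{The matrix of an interval is not much larger than $Z_I$.}
Regard $E_t$ as a diagonal matrix. We claim that for $I=(r,t]$ and $p/2\le\tau\le1-p/2$,
\begin{equation}\label{norm}
\|e^{\tau E_r}\,T_I\,e^{-\tau E_t}\|\le\Xi^{1/2}Z_I
\end{equation}
in the operator norm on square-summable sequences.

The rescaling replaces $z$ by $\Sigma_r^{-\tau}z$ and $w$ by $\Sigma_t^\tau w$ in (\ref{gen}). Equivalently, it replaces $O,A,B$ by the values at $\zeta=\tau$ of
\[
O(\zeta)=\Sigma_r^{-\zeta}O\,\Sigma_t^\zeta,\qquad
A(\zeta)=\Sigma_r^{-\zeta}A,\qquad B(\zeta)=B\,\Sigma_t^\zeta .
\]
At $\zeta=0$ these are the cross-covariances of $(U_r,Y_I,U_t)$. At $\zeta=1$ they are those of $(V_r,Y_I,V_t)$, because the projection of $U_r$ on the future of $r$ is $\Sigma_rV_r$ and the projection of $V_t$ on the past of $t$ is $\Sigma_tU_t$.

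Complex interpolation shows that they are cross-covariances in between as well. For real vectors $z,v,w$ consider
\[
W(\zeta)=|z|^2+v^TK_Iv+|w|^2+2\,\mathrm{Re}\big[z^TA(\zeta)v+v^TB(\zeta)w+z^TO(\zeta)w\big].
\]
This is harmonic and bounded on the strip $0\le\mathrm{Re}\,\zeta\le1$. For real $\xi$,
\[
W(i\xi)=\big\langle|z^T\Sigma_r^{i\xi}U_r+v^TY_I+w^T\Sigma_t^{i\xi}U_t|^2\big\rangle\ge0,
\]
and $W(1+i\xi)$ is the same expression with $V$ in place of $U$. The minimum principle for bounded harmonic functions on a strip gives $W(\tau)\ge0$. Hence there is a jointly Gaussian triple $(x,Y_I,y)$, with $x$ and $y$ standard, whose cross-covariances are $O(\tau),A(\tau),B(\tau)$. Formula (\ref{gen}) holds for any such triple, so
\begin{equation}\label{gauge}
(e^{\tau E_r}T_Ie^{-\tau E_t})_{\alpha\beta}=\av{H_\alpha(x)\,\chi_I(Y_I)\,H_\beta(y)}.
\end{equation}

The canonical correlations between $x$ and $Y_I$ are the singular values of
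\[
A(\tau)K_I^{-1/2}=\Sigma_r^{1-\tau}\,\av{V_rY_I^T}K_I^{-1/2}.
\]
The matrix multiplying $\Sigma_r^{1-\tau}$ has norm at most one, so the $k$th of them is at most $\sigma_{r,k}^{1-\tau}\le\sigma_{r,k}^{p/2}$. In the same way, from $K_I^{-1/2}B\,\Sigma_t^\tau$, those between $y$ and $Y_I$ are at most $\sigma_{t,k}^\tau\le\sigma_{t,k}^{p/2}$. Conditioning on $x$ alone, or on $y$ alone, thus shifts the mean of $Y_I$ and reduces its covariance, lowering the determinant by a factor of at most $\Xi$. By (\ref{compare}), for all values of $x$ and $y$,
\[
\av{\chi_I\mid x}\le\Xi^{1/2}Z_I,\qquad \av{\chi_I\mid y}\le\Xi^{1/2}Z_I .
\]
For polynomials $F_1$ and $F_2$, Cauchy--Schwarz now gives
\[
|\av{F_1(x)\chi_IF_2(y)}|^2\le\av{F_1(x)^2\chi_I}\av{F_2(y)^2\chi_I}
\le\Xi Z_I^2\,\av{F_1^2}\av{F_2^2}.
\]
Polynomials are dense, so with (\ref{gauge}) this proves (\ref{norm}).

\medskip\noindent\emph{The errors are amplified only $\lceil\log_2n\rceil$ times.}
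At each cut define a weak and a strong norm,
\[
\|F\|_-=\|e^{(p/2)E_t}F\|,\qquad \|F\|_+=\|e^{(1-p/2)E_t}F\|.
\]
By (\ref{norm}), $T_I$ has norm at most $\Xi^{1/2}Z_I$ from weak to weak and from strong to strong. Put $\epsilon_j=e^{-(1-p)N_j}$, so that $\epsilon_{j+1}=4\Xi^2\epsilon_j$. A projector $\Pi$ with cut-off $N_j$ satisfies
\begin{equation}\label{proj}
\|(1-\Pi)F\|_-\le\epsilon_j\|F\|_+,\qquad \|\Pi F\|_+\le\epsilon_j^{-1}\|F\|_- .
\end{equation}

Call the non-empty intervals $(k2^j,(k+1)2^j]\cap(0,n]$ blocks of generation $j$. For a block $I$, let $T_I+R_I$ be the product of its matrices $T_t$ with the projectors inserted at its interior cuts. We show by induction on $j$ that
\begin{equation}\label{induct}
\|R_IF\|_-\le\epsilon_jZ_I\,\|F\|_+ .
\end{equation}
For $j=0$ we have $R_I=0$. If a block of generation $j+1$ is also one of generation $j$, there is nothing to prove. Otherwise it consists of two blocks $I'$ and $I''$ of generation $j$. The cut between them is an odd multiple of $2^j$, so its projector $\Pi$ has cut-off $N_j$, and
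\[
R_I=R_{I'}\Pi R_{I''}+R_{I'}\Pi T_{I''}+T_{I'}\Pi R_{I''}-T_{I'}(1-\Pi)T_{I''}.
\]
In the first term we use the second inequality of (\ref{proj}), and in the last term the first. In the two middle terms we use that $\Pi$ does not increase either norm. From strong to weak, the norm of $R_I$ is then at most
\[
\epsilon_j\,(1+2\Xi^{1/2}+\Xi)\,Z_{I'}Z_{I''}\le4\Xi^2\epsilon_jZ_I=\epsilon_{j+1}Z_I,
\]
by (\ref{super}). This proves (\ref{induct}).

The whole series is a block of generation $\lceil\log_2n\rceil$. Its two end cuts carry a single index, of energy zero. So (\ref{induct}) bounds the error in $\phi(0)$ by $\epsilon_{\lceil\log_2n\rceil}Z$. With (\ref{tilt}) and (\ref{root}) this is (\ref{bound}), and Theorem \ref{error} is proved.

\section{Cost of the calculation}

The canonical variables do not depend on the levels or the tilt. They are calculated once, in $O(n^4)$ operations.

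The set of indices with energy at most $N$ is closed under lowering any $\alpha_k$. In particular each has total degree less than $D$. The required Taylor coefficients of (\ref{single}) take $O(D^2)$ operations by the Hermite recursion. Each coefficient of $e^{z^TOw}$ follows from fewer than $D$ earlier ones by differentiating in one $z_k$. Multiplying the two series in (\ref{gen}) takes $O(D^4)$ operations. One evaluation of (\ref{scheme}) therefore costs $O(n^2+nD^4)$, and the whole calculation costs
\begin{equation}\label{cost}
O\big(n^4+(u_0/\eta)\,n\,(n^2+nD^4)\big).
\end{equation}
In classes (a)--(c), $1/m$ and $M$ are bounded. Then $u_0/\eta=O(\sqrt{n\log n})$, and (\ref{cost}) is $O(n^4D^4)$. It remains to estimate $D$. The exponent in (\ref{dim}), which we now call $p'$, need not be the $p$ of the scheme.

In classes (a) and (b), (\ref{sv}) and (\ref{sigma}) give $\sigma_{t,k}\le\exp(-ck^{1/\mu})$, with $\mu=1$ and $\mu=2$ respectively. Hence
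\begin{equation}\label{bose}
\log\Xi_{p'}\le-\int_0^\infty\log\big(1-e^{-cp'x^{1/\mu}}\big)\,dx=C\,p'^{-\mu}.
\end{equation}
With $p=1/2$, (\ref{N}) gives $N=O(\ell)$. Taking $p'=N^{-1/(1+\mu)}$ gives $\log D=O(\ell^{\mu/(1+\mu)})$, which is $O(\ell^{1/2})$ in class (a) and $O(\ell^{2/3})$ in class (b).

In class (c) choose $1/(a-\frac12)<p<1$. Then $\Xi_p$ is bounded by (\ref{sv}) and (\ref{sigma}). So $N=O(\ell)$ and $D\le(n/\epsilon)^C$.

In class (d), $M\le n$ and $m\ge(1-g_1)/2$, so (\ref{cost}) is at most $e^{CL}D^4$. By (\ref{dyadic}) and (\ref{sigma}), $\sigma_{t,k}\le1-e^{-L}/4$ for all $k$, and $\sigma_{t,k}\le e^{-ck/L}$ for $k\ge CL^2$, with absolute constants. We use the first bound for $k<CL^2$ and treat the other $k$ as in (\ref{bose}). For $p'\le1$ this gives
\[
\log\Xi_{p'}\le CL^2\big(L+\log(1/p')\big)+CL/p'\le C(L^3+L/p'),
\]
where the last step uses $\log(1/p')\le\log L+1/(p'L)$. With $p=1/2$ we find $L\le N\le C(L^4+\log(1/\epsilon))$. Taking $p'=\sqrt{L/N}$ gives $\log D\le C(L^3+\sqrt{L\log(1/\epsilon)})$. This completes the proof of Theorem \ref{main}.

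\section{The persistence exponent}

Let $P_n$ be the probability that $n$ successive heights all exceed $h$. In classes (a)--(c) the spectral density is continuous and positive, so $\theta=-\lim n^{-1}\log P_n$ exists by \cite[Theorem 1]{FFM}. To calculate it we need a rate of convergence, and we show that
\begin{equation}\label{rate}
\Big|\theta+\frac{\log P_n}{n}\Big|\le C\sum_{k\ge1}|g_k|\min(1,k/n).
\end{equation}
The right side is $O(n^{-c})$. Applying Theorem \ref{main} to $P_n$, with $n$ a suitable power of $1/\epsilon$, then gives the following.

\begin{theorem}
In classes {\rm(a)--(c)} the persistence exponent at any fixed level can be calculated deterministically to within $\epsilon\le1/2$ in $\epsilon^{-C}$ operations.
\end{theorem}

To prove (\ref{rate}), put $m_0=\min f$. Consider any covariance $G'\ge m_0$, of any size, with $|G'_{ij}|\le|g_{|i-j|}|$. Let $\psi(v)$ be the probability that $X_i+v_i>h$ for all $i$, and let $\Lambda=\nabla\log\psi(0)$, whose components are positive. We first show that they are bounded by a constant.

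By log-concavity, the conditional probability that $X_i-h>y$, given that all heights exceed $h$, is $\psi(-y\mathbf e_i)/\psi(0)\le e^{-\Lambda_iy}$. Integrating over $y>0$ and using (\ref{deriv}) gives
\[
\Lambda_i(G'\Lambda)_i\le1+|h|\Lambda_i .
\]
We localize this inequality in the way usual for Schr\"odinger operators. Let $R$ be an even integer and $\omega_i=\max(0,1-|i-i_0|/R)$. Choose the integer $i_0$ to maximize $Q=\sum_i\omega_i^2\Lambda_i^2$. Then the sum of $\Lambda_i^2$ over any $2R$ successive times is at most $8Q$. We have the identity
\[
\sum_i\omega_i^2\Lambda_i(G'\Lambda)_i=\sum_{i,j}G'_{ij}\,\omega_i\Lambda_i\,\omega_j\Lambda_j
+\sum_{i<j}G'_{ij}(\omega_i-\omega_j)^2\Lambda_i\Lambda_j .
\]
The left side is at most $2R+|h|\sqrt{2RQ}$, and the first term on the right is at least $m_0Q$. In the last term $i$ or $j$ must lie in the support of $\omega$, so by Cauchy--Schwarz its modulus is at most $16Q\sum_{k\ge1}|g_k|\min(1,k^2/R^2)$. For a large $R$, depending only on $g$, this is at most $m_0Q/2$. Hence $Q\le C$, and $\Lambda_i^2\le Q$ for all $i$.

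By (\ref{concave}) it follows that $|\partial_i\partial_j\psi(0)|/\psi(0)\le Q+1/m_0\le C$. For $i<j$, the heat equation gives $\partial\psi/\partial G'_{ij}=\partial_i\partial_j\psi$ \cite{Plackett}. Now take $nn'$ heights, in $n'$ groups of $n$, and switch off linearly the correlations between different groups. The conditions on $G'$ hold along the way. At distance $k$, at most $nn'\min(1,k/n)$ pairs are affected. So
\[
|\log P_{nn'}-n'\log P_n|\le C\,nn'\sum_{k\ge1}|g_k|\min(1,k/n).
\]
Dividing by $nn'$ and letting $n'\to\infty$ proves (\ref{rate}).

\section{Discussion}

The scheme takes the same input as that of \cite{LVL} and returns the same probabilities, now with a proven relative error. It converges for every positive definite set of measured correlations. The cut-off (\ref{N}) is calculated from those data, so the guarantee needs no model for the correlation function. A model enters only in predicting the cost.

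We close with some comments on the scope of the results.
\begin{enumerate}
\item Theorem \ref{error} does not use stationarity, and the factor $\Xi_p$ does not depend on the levels or the signs. The bound therefore also covers ageing processes and moving boundaries.

\item Dense sampling was an obstacle in \cite{LVL}. For the correlation function (\ref{cap}) with $\delta\le1$ we have $L=O(\log(n/\delta))$. By case (d), a fixed time window can be sampled ever more finely at a cost quasi-polynomial in $1/\delta$, uniformly in the cut-off $\kappa$. Case (d) also covers correlations that are not summable.

\item We have not obtained a cost polynomial in $n$ for non-summable correlations, nor for general correlations of order $k^{-a}$ with $1<a\le3/2$ that are not relaxational.

\item The results are operation counts in exact arithmetic. We have not analysed rounding errors and we report no numerical tests. The constants are worst-case ones. They become large when a canonical correlation is close to one, or when statistical noise in the $g_k$ produces many small canonical correlations. At modest accuracy the cumulant expansion or a sampling method may well be faster.
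\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Slepian} D. Slepian, Bell Syst. Tech. J. {\bf 41}, 463 (1962).
\bibitem{BMS} A.J. Bray, S.N. Majumdar and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).
\bibitem{FFM} N.D. Feldheim, O.N. Feldheim and S. Mukherjee, \emph{Persistence and ball exponents for Gaussian stationary processes}, arXiv:2112.04820.
\bibitem{LVL} J.M.J. van Leeuwen, V.W.A. de Villeneuve and H.N.W. Lekkerkerker, \emph{Persistence in Practice}, arXiv (March 2010).
\bibitem{MS} S.N. Majumdar and C. Sire, Phys. Rev. Lett. {\bf 77}, 1420 (1996).
\bibitem{EMB} G.C.M.A. Ehrhardt, S.N. Majumdar and A.J. Bray, \emph{Persistence exponents and the statistics of crossings and occupation times for Gaussian stationary processes}, arXiv:cond-mat/0306101.
\bibitem{MBE} S.N. Majumdar, A.J. Bray and G.C.M.A. Ehrhardt, \emph{Persistence of a continuous stochastic process with discrete-time sampling}, arXiv:cond-mat/0011290.
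\bibitem{AK} F. Aurzada and M. Kettner, \emph{Persistence exponents via perturbation theory: AR(1)-processes}, arXiv:1810.09861.
\bibitem{ABDKP} F. Aurzada, D. Bothe, P.-\'E. Druet, M. Kettner and C. Profeta, \emph{Persistence exponents via perturbation theory: Gaussian MA(1)-processes}, Studia Math. {\bf 283} (2025).
\bibitem{Genz} A. Genz, J. Comput. Graph. Stat. {\bf 1}, 141 (1992).
\bibitem{Botev} Z.I. Botev, J. R. Stat. Soc. B {\bf 79}, 125 (2017).
\bibitem{LPR} G. Lindgren, K. Podg\'orski and I. Rychlik, \emph{Effective computations of joint excursion times for stationary Gaussian processes}, arXiv:2007.14220.
\bibitem{LV} L. Lov\'asz and S. Vempala, \emph{Fast algorithms for logconcave functions: sampling, rounding, integration and optimization}, Proc. 47th IEEE FOCS, 57 (2006).
\bibitem{Huang} J. Huang, F. Fang, G. Turkiyyah, J. Cao, M.G. Genton and D.E. Keyes, \emph{O(N) hierarchical algorithm for computing the expectations of truncated multi-variate normal distributions in N dimensions}, arXiv:1809.08315.
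\bibitem{Barvinok} A. Barvinok, \emph{Computing Gaussian and exponential integrals in $\mathbb R^n$}, arXiv:2606.23556.
\bibitem{RDGS} P.B. Rohrbach, S. Dolgov, L. Grasedyck and R. Scheichl, \emph{Rank bounds for approximating Gaussian densities in the tensor-train format}, arXiv:2001.08187.
\bibitem{AKKK} R. Achutha, D. Kim, Y. Kimura and T. Kuwahara, \emph{Provably efficient simulation of 1D long-range interacting systems at any temperature}, Phys. Rev. Lett. {\bf 134}, 190404 (2025).
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{Akaike} H. Akaike, SIAM J. Control {\bf 13}, 162 (1975).
\bibitem{NT} S. Nakamura and H. Tsuji, \emph{The Gaussian correlation inequality for centered convex sets}, arXiv preprint (2025).
\bibitem{Plackett} R.L. Plackett, Biometrika {\bf 41}, 351 (1954).
\end{thebibliography}

\end{document}
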